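\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\frakg}{{\mathfrak g}}
\newcommand{\frakA}{{\mathfrak A}}
\newcommand{\frakS}{{\mathfrak S}}
\newcommand{\frakso}{{\mathfrak{so}}}
\newcommand{\fraksp}{{\mathfrak{sp}}}
\newcommand{\osp}{{\mathfrak{osp}}}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\Sz}{\mathit{Sz}}
\newcommand{\GO}{\mathit{GO}}
\newcommand{\Sl}{\mathit{Sl}}
\newcommand{\Gl}{\mathit{Gl}}
\newcommand{\Rep}{\mathit{Rep}}
\newcommand{\End}{\mathit{End}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[A root criterion for small representations]{A root criterion for small representations\\ of reductive super groups}
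\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Kr\"amer--Weissauer classification of representations whose symmetric or alternating square is irreducible up to a trivial summand. For a simple Lie algebra this property is decided by one matrix entry of the Casimir operator, and the solutions can be read off from the Dynkin diagrams. Neither a list of low-dimensional representations nor a table of plethysms is needed. We also correct the statement of the classification, which omits a triple tensor product in dimension eight.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simple proof of the theorem of Kr\"amer and Weissauer on small representations~\cite[th.~1.1]{KW}. The theorem serves to recognize Tannaka groups. By Deligne~\cite{Deligne}, a symmetric tensor category of moderate growth over an algebraically closed field $k$ of characteristic zero consists of representations of a super group, and in practice one often knows little about this super group beyond the way in which the tensor square of a generator decomposes.

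\medskip

Let $G$ be an affine algebraic super group over $k$ which is {\em reductive}, meaning that its category $\Rep_k(G)$ of finite-dimensional super representations is semisimple. Put $T_{+1}(V)=S^2(V)$ and $T_{-1}(V)=\Lambda^2(V)$, formed with the sign rule. Following~\cite{KW}, we call $V\in\Rep_k(G)$ {\em $\epsilon$-small} if $T_\epsilon(V)$ has the form $U$ or $U\oplus\one$ with $U$ irreducible, and {\em very small} if both squares are irreducible.

\medskip

For connected ordinary groups, the irreducible alternating squares were determined by Dynkin~\cite[th.~4.7]{Dynkin}; for irreducible symmetric squares see~\cite{ZZ}. Moroianu and Semmelmann~\cite{MS} derive Dynkin's list, as well as the list for $\Lambda^2(V)=U\oplus\one$, from the classification of symmetric spaces. Finite and disconnected groups are studied in~\cite{MMT} and~\cite{GT}. The only treatment of the general case that we know is~\cite{KW}. There a trace identity restricts the highest weight, and the proof is finished by means of the list of representations of dimension at most $\dim G$ from~\cite{AEV}, a super analogue of that list, and tables decomposing the squares of all their members.

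\medskip

We keep the notation of~\cite{KW}. Thus $G_1\otimes G_2$ is the image of $G_1\times G_2$ acting on an exterior tensor product, and $\GO_4(k)$ is the group of orthogonal similitudes. A {\em quasisimple} group is either a finite perfect group that is simple modulo its centre, or a connected super group with simple Lie super algebra. A finite $p$-group $E$ is {\em extraspecial} if $Z(E)=[E,E]$ has order $p$ and the quotient by it is elementary abelian. We call $V$ {\em $2$-homogeneous monomial} if it restricts to a sum of distinct characters of a normal abelian subgroup $K$, and $G/K$ permutes these characters faithfully, transitively, and transitively on unordered pairs. This includes all $V$ of dimension one.

\begin{thm} \label{thm:main}
If a reductive super group $G$ has a faithful $\epsilon$-small representation~$V$ of super dimension $d>0$, then we are in one of the following cases.
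\begin{enumerate}
\item[(a)] The group $H=[G^0,G^0]$ is quasisimple, $G^0$ is $H$ or $\bbG_m\cdot H$, and $V|_H$ is irreducible and $\epsilon$-small. Its Dynkin type and highest weight appear in table~\ref{tab:small}. \smallskip

\item[(b)] $(G^0,V|_{G^0})\cong(G_1\otimes G_1,W\boxtimes W)$ for the standard representation $W$ of $G_1=\Sl_m(k)$ or $\Gl_m(k)$. We have $\epsilon=-1$, the group $G$ flips the factors, and $\bbG_m\cdot G=(\bbG_m\cdot G^0)\rtimes\bbZ/2\bbZ$. \smallskip

\item[(c)] $V=k^4$, $G\subseteq\GO_4(k)$ and $\epsilon=+1$. \smallskip

\item[(d)] $V$ is $2$-homogeneous monomial, and $\epsilon=-1$ or $\dim_k(V)\leq 2$. \smallskip

\item[(e)] $G=Z(G)\cdot S$ with $S$ finite, and there is a normal subgroup $H\unlhd S$ with an exact sequence $1\to H\cdot Z(S)\to S\to\Out(H)$ such that
\begin{enumerate}
\item[(e$_1$)] $H$ is quasisimple, or
\item[(e$_2$)] $(H,V|_H)\cong(G_1\otimes G_1,W\boxtimes W)$ with $G_1\subset\Gl(W)$ quasisimple, $W$ is very small for the normalizer of $G_1$ in $\Gl(W)$, the group $S$ flips the factors, and $\epsilon=-1$, or
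\item[(e$_3$)] $H$ contains an extraspecial group $E$ of order $p^{2n+1}$ for which $V|_E$ is irreducible of dimension $p^n$, and either $H=E$, or $p=2$ and $H=\mu_4\cdot E$.
\end{enumerate}
\smallskip

\item[(f)] $V=k^2\otimes k^2\otimes k^2$ and $\epsilon=-1$. The group $G$ has a normal subgroup $G_1\otimes G_1\otimes G_1$, with $G_1=\Sl_2(k)$ or $\Sl_2(\bbF_5)$, whose three factors it permutes transitively. \smallskip

\item[(g)] $V=U\oplus L$ is purely even and $\epsilon=-1$. Here $L$ is a character, and $U$ is a character or is irreducible of dimension two with trivial determinant.
\end{enumerate}
\end{thm}

The hypotheses are those of~\cite[th.~1.1]{KW}, but the conclusion stated there is not correct as it stands. We have changed it in three ways. Cases (f) and (g) have been added. Scalar matrices are accounted for in (a), (b), (e) and (e$_3$). Finally, in~(e$_2$) the representation $W$ is very small for the normalizer of $G_1$ rather than for $G_1$ itself. The examples in section~\ref{sec:examples} show that each change is necessary. Cases (f) and (g) have $\epsilon=-1$, so they do not arise in the application to Jacobians in~\cite[sect.~6]{KW}.

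\medskip

The reduction to simple Lie super algebras in sections~\ref{sec:clifford} and~\ref{sec:reduction} is Clifford theory along the lines of~\cite{Aschbacher}, \cite{GT} and~\cite{KW}, with one lemma covering all tensor decompositions. The main simplification is in section~\ref{sec:proof}. We replace the trace of the Casimir operator by a single diagonal entry, in which the dimension of $V$ does not appear. For a simple Lie algebra and highest weight $\lambda$, let $\gamma_0$ be the difference between $\lambda$ and a lowest weight among those distinct from $-\lambda$. The resulting test asks only whether $\gamma_0$ is a root and how often a certain simple root occurs in it. It applies to both signs and also proves that the listed representations are small. The same matrix entry settles the super case in a few lines.

\medskip

Several ingredients are borrowed. The use of the Casimir operator and, for $\epsilon=-1$, the inequality in lemma~\ref{lem:bound} come from~\cite{KW}. Landsberg and Manivel~\cite[sect.~5]{LM} make the computation of lemma~\ref{lem:entry} for roots and alternating squares of minuscule representations, and they relate such squares to Dynkin diagrams with an added node. They also meet the triple product of case (f) in that setting. Lemma~\ref{lem:converse} combines the extremal eigenvalue argument familiar from Kostant's description of the Cartan square with the cyclic vector used in~\cite{PRV}.

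\medskip

From now on groups may be super groups. A subrepresentation is a graded subspace stable under $G(k)$ and $\Lie(G)$. {\em Dimension} means ordinary dimension, and a {\em line} is a space of dimension one and either parity. Beyond textbook material we use the same structure theorem as~\cite{KW}: the identity component of a reductive super group is the direct product of an ordinary connected reductive group and of connected super groups with Lie super algebras $\osp_{1|2m}(k)$, and the latter are reductive. See~\cite[lemma~16 and th.~6]{Weissauer} or~\cite{Sherman}.

\section{Clifford theory} \label{sec:clifford}

In this section and the next, $G$ and $V$ are as in theorem~\ref{thm:main}. We use smallness in the following form: $T_\epsilon(V)$ is not a direct sum of three nonzero subrepresentations, and if it is a direct sum of two, then one is $\one$ and the other is irreducible.

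\medskip

Call a decomposition $V=W_1\otimes\cdots\otimes W_s$ {\em stable} if $G(k)$ permutes the subalgebras $\End(W_i)\subseteq\End(V)$ and $\Lie(G)$ lies in their sum. Since $d>0$, we can and will shift parities so that every $W_i$ has positive super dimension. By the Skolem--Noether theorem each $g\in G(k)$ is a tensor product of homogeneous isomorphisms $W_i\to W_{\pi(i)}$ for some permutation $\pi$, and positivity forces these to be even.

\begin{lem} \label{lem:tensor}
A stable decomposition with $s\geq 2$ and all $\dim_k(W_i)\geq 2$ is of one of the following types.
\begin{enumerate}
\item[(i)] $s=2$, $\epsilon=+1$ and $W_1=W_2=k^2$. Then (c) holds.
\item[(ii)] $s=2$, $\epsilon=-1$, and $G$ flips the factors. Their stabilizer in $G$ acts irreducibly on $S^2(W_1)\otimes\Lambda^2(W_2)$.
\item[(iii)] $s=3$, $\epsilon=-1$, all $W_i=k^2$, and $G$ permutes the factors transitively.
\end{enumerate}
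\end{lem}

{\em Proof.} Let $T^{(j)}$ be the sum of the terms $T_{\epsilon_1}(W_1)\otimes\cdots\otimes T_{\epsilon_s}(W_s)$ in which exactly $j$ signs are negative. It is a nonzero subrepresentation of $V\otimes V$, and it is a line only if $j=s$ and all $W_i=k^2$. We have
\[
 T_\epsilon(V)\;=\bigoplus_{0\leq j\leq s,\;\,(-1)^j=\epsilon}T^{(j)}.
\]
If only one index $j$ occurs, then $s=2$ and $\epsilon=-1$. Otherwise smallness says that exactly two occur, that one of them is $s$, and that all $W_i=k^2$. The indices are then $0,2$ or $1,3$. In the first case $G$ preserves the line $\Lambda^2(k^2)\otimes\Lambda^2(k^2)$, which is spanned by a nondegenerate symmetric tensor. This gives (i).

\medskip

For $\epsilon=-1$, each orbit of $G$ on the factors yields a summand of $T^{(1)}$ that is not a line, so there is only one orbit. If moreover $s=2$, then $\Lambda^2(V)$ is induced from $S^2(W_1)\otimes\Lambda^2(W_2)$. A proper nonzero subrepresentation of the latter would induce one of dimension and codimension at least two, which smallness excludes. \qed

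\begin{prop} \label{prop:clifford}
Unless (c), (d) or (g) holds, $V$ is irreducible of dimension~$>1$ and every normal subgroup $N\unlhd G$ of finite index acts by scalars or irreducibly.
\end{prop}

{\em Proof.} Suppose $V=U\oplus L$ with $U,L\neq 0$. As $T_\epsilon(V)=T_\epsilon(U)\oplus(U\otimes L)\oplus T_\epsilon(L)$, we may assume $T_\epsilon(L)=0$, so $L$ is a line. If $U$ is not a line, then $T_\epsilon(U)=\one$ and $U\otimes L$ is irreducible, so $U$ is irreducible of dimension two and has the same parity as $L$. In either case $d>0$ makes $V$ even, hence $\epsilon=-1$, and (g) holds. So let $V$ be irreducible. Dimension one falls under (d).

\medskip

Let $V_1,\dots,V_n$ be the isotypic components of $V|_N$, where parity shifts count as the same type. They are permuted transitively by $G(k)$. If $n\geq 2$, consider the two subrepresentations in
\[
 T_\epsilon(V)\;=\;\Bigl(\,\bigoplus_i T_\epsilon(V_i)\Bigr)\oplus\Bigl(\,\bigoplus_{i<j}V_i\otimes V_j\Bigr).
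\]
The first has dimension divisible by $n$, so either it vanishes or the second is a line. Thus the $V_i$ are lines, even because $d>0$, and $\epsilon=-1$ or $n=2$. Each orbit of $G$ on the pairs $\{i,j\}$ gives a summand of $T_\epsilon(V)$. For $n>2$ no pair is fixed, so none of these summands is a line and there is just one orbit. The kernel $K\supseteq N$ of the permutation action is diagonal, hence abelian, and (d) holds.

\medskip

If $n=1$, write $V=W_1\otimes W_2$ with $N$ acting irreducibly on $W_1$ and trivially on~$W_2$. The super dimension of $W_1$ divides $d$, so $W_1$ has no odd automorphism. By the density theorem $N(k)$ and $\Lie(N)=\Lie(G)$ generate $\End(W_1)$. Hence the decomposition is stable and its factors are not flipped. By lemma~\ref{lem:tensor}, either (c) holds or one of the $W_i$ is a line. \qed

\section{Reduction to one quasisimple factor} \label{sec:reduction}

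Assume that none of (c), (d), (g) holds. By Schur's lemma $Z=Z(G)$ is the group of scalars in $G$, so it is finite cyclic or $\bbG_m$.

\begin{prop} \label{prop:reduction}
There is a normal subgroup $H\unlhd G$ acting irreducibly on $V$, finite if $G^0\subseteq Z$ and equal to $[G^0,G^0]$ otherwise, such that one of the following holds.
\begin{enumerate}
\item[(i)] $H$ is quasisimple.
\item[(ii)] $(H,V|_H)\cong(G_1\otimes G_1,W\boxtimes W)$ with $G_1\subset\Gl(W)$ quasisimple and $W$ very small for the normalizer of $G_1$. Here $G$ flips the factors and $\epsilon=-1$.
\item[(iii)] $H$ is a triple product as in (f).
\item[(iv)] $H$ is a finite $p$-group as in (e$_3$).
\end{enumerate}
\end{prop}

{\em Proof.} If $G^0\not\subseteq Z$, put $N=G^0$. Otherwise $G/Z$ is finite and nontrivial, and we let $N/Z$ be a minimal normal subgroup of it. By proposition~\ref{prop:clifford} the group $N$ acts irreducibly, so its centre consists of scalars.

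\medskip

Suppose first that $N=G^0$ or that $N/Z$ is a product of non-abelian simple groups. Then $N$ is the product of its centre and $H=[N,N]$, and $H$ is a commuting product of quasisimple groups $H_1,\dots,H_s$ permuted by $G$. This gives a stable decomposition $V=W_1\otimes\cdots\otimes W_s$ in which $H_i$ acts faithfully and irreducibly on~$W_i$. In particular $\dim_k(W_i)\geq 2$. For $s=1$ we have (i). For $s\geq 2$, lemma~\ref{lem:tensor} shows that all pairs $(H_i,W_i)$ are isomorphic to a single pair $(G_1,W)$. If $s=2$, the stabilizer of the factors acts on each of them through the normalizer of $G_1$, so the lemma gives (ii). If $s=3$ it gives (iii), because the only quasisimple subgroups of $\Gl_2(k)$ are $\Sl_2(k)$ and $\Sl_2(\bbF_5)$.

\medskip

In the remaining case $N/Z$ is an elementary abelian $p$-group. The commutator is a nondegenerate alternating form on it with values in $\mu_p$, so $\mu_p\subseteq Z$ and $|N/Z|=p^{2n}$. Put $q=p$ for odd $p$ and $q=4$ for $p=2$. Since $p$ divides $\binom q2$, the map $x\mapsto x^q$ is a $G$-invariant homomorphism $N\to Z$. Let $H$ be its kernel. The induced map $N/Z\to Z/Z^q$ has a cyclic target, so it is not injective, and by minimality it is trivial. Therefore $N=Z\cdot H$.

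\medskip

If $H\cap Z=\mu_p$, put $E=H$. If not, then $p=2$, $H\cap Z=\mu_4$, and $x^2=\pm1$ for all $x\in H$. We then let $E$ be the preimage of a complement to $\mu_4/\mu_2$ in the $\bbF_2$-vector space $H/\mu_2$, so that $H=\mu_4\cdot E$. In both cases $N=Z\cdot E$ and $E\cap Z=\mu_p$. Hence $E$ is extraspecial of order $p^{2n+1}$, and its faithful irreducible representation $V|_E$ has dimension $p^n$. \qed

\medskip

This proves theorem~\ref{thm:main} when $G^0\subseteq Z$. Indeed, take $S=G$ if $G$ is finite and $S=H\cdot(G\cap\Sl(V))$ if $G^0=\bbG_m$. Then $S$ is finite and $G=Z\cdot S$. By Schur's lemma the elements of $S$ that induce inner automorphisms of $H$ are those of $H\cdot Z(S)$.

\section{Simple Lie super algebras} \label{sec:Lie}

We are left with cases (i) and (ii) of proposition~\ref{prop:reduction} for $H=[G^0,G^0]$. Let $\frakg$ be an ordinary simple Lie algebra or $\osp_{1|2m}(k)$. In the first case $\beta_1,\dots,\beta_m$ are the fundamental weights, and we use the numbering and the coordinates $e_i$ of~\cite{Bourbaki}. In the second case, called type $BC_m$, the positive roots are $e_i\pm e_j$ for $i<j$, the $2e_i$, and the odd roots $e_i$. Highest weights then have integer coordinates $\lambda_1\geq\cdots\geq\lambda_m\geq 0$, and $\beta_1=e_1$ belongs to the standard representation $k^{2m|1}$; see~\cite{Kac}.

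\medskip

In both cases the Killing form is nondegenerate. We scale it so that the induced form $(\cdot,\cdot)$ on weights is positive definite. Let $h_\mu$ be the element of the Cartan subalgebra dual to $\mu$, and for each positive root $\delta$ choose root vectors $X_\delta,Y_\delta$ of weights $\delta,-\delta$ with $[X_\delta,Y_\delta]=h_\delta$. With an orthonormal basis $h_i$ of the Cartan subalgebra and the Weyl vector $\rho$, the Casimir element is
\[
 C\;=\;\sum_i h_i^2+2h_\rho+2\sum_{\delta>0}Y_\delta X_\delta .
\]
It is invariant under automorphisms and derivations of $\frakg$, and it acts by $(\mu,\mu+2\rho)$ on an irreducible representation $V_\mu$ of highest weight $\mu$. On $V\otimes V$ we consider the operator
\[
 \Omega\;=\;\tfrac12\,\bigl(C_{V\otimes V}-C_V\otimes 1-1\otimes C_V\bigr),
\]
which commutes with the flip and with the normalizer of $\frakg$ in $\Gl(V)$.

\begin{table}[ht]
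\small
\renewcommand{\arraystretch}{1.25}
\[
\begin{array}{|l|c|c|} \hline
\textnormal{Dynkin type and highest weight} & \epsilon=+1 & \epsilon=-1 \\ \hline
(A_{m\geq1};\,\beta_1,\beta_m) & \star & \star \\ \hline
(A_1;\,2\beta_1),\ (A_3;\,\beta_2),\ (B_{m\geq2};\,\beta_1),\ (D_{m\geq4};\,\beta_1),\ (D_4;\,\beta_3,\beta_4) & \circ & \star \\ \hline
(B_2;\,\beta_2),\ (C_{m\geq3};\,\beta_1),\ (BC_{m\geq1};\,\beta_1) & \star & \circ \\ \hline
(B_3;\,\beta_3),\ (G_2;\,\beta_1) & \circ & - \\ \hline
(A_{m\geq2};\,2\beta_1,2\beta_m),\ (A_{m\geq4};\,\beta_2,\beta_{m-1}),\ (D_5;\,\beta_4,\beta_5),\ (E_6;\,\beta_1,\beta_6) & - & \star \\ \hline
(A_1;\,3\beta_1),\ (A_5;\,\beta_3),\ (C_3;\,\beta_3),\ (D_6;\,\beta_5,\beta_6),\ (E_7;\,\beta_7) & - & \circ \\ \hline
\end{array}
\]
\caption{The list of~\cite{KW}, sorted by the shape of $T_\epsilon(V)$: irreducible ($\star$), irreducible plus $\one$ ($\circ$), or neither ($-$).}
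\label{tab:small}
\end{table}

\begin{thm} \label{thm:Lie}
For a nontrivial irreducible representation $V$ of $\frakg$ with highest weight $\lambda$ and positive super dimension, the following are equivalent.
\begin{enumerate}
\item[(1)] $V$ is $\epsilon$-small.
\item[(2)] $\Omega$ acts by the same scalar on all weight spaces of $T_\epsilon(V)$ of nonzero weight.
\item[(3)] $(\frakg,\lambda)$ appears in table~\ref{tab:small} with the label $\star$ or $\circ$ in the column for $\epsilon$.
\end{enumerate}
In this case $T_\epsilon(V)$ has the shape indicated by the label.
\end{thm}

This contains~\cite[th.~4.1]{KW}, where the notion of smallness lies between (1) and (2). Before proving it we deduce the main result.

\medskip

{\em End of the proof of theorem~\ref{thm:main}.} The central torus of $G^0$ acts by scalars, so $G^0$ is $H$ or $\bbG_m\cdot H$. In case (i) of proposition~\ref{prop:reduction}, take $\frakg=\Lie(H)$. All vectors of nonzero weight in $T_\epsilon(V)$ lie in one irreducible summand for $G$, and $\Omega$ commutes with $G$. So (2) holds by Schur's lemma, and (1) and (3) give (a).

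\medskip

In case (ii) the same reasoning, applied to the normalizer of $G_1$, gives (2) for $\frakg=\Lie(G_1)$, the representation $W$ and both signs. The label $\circ$ cannot occur, since the normalizer preserves the $\frakg$-invariants. So we are in the first row of table~\ref{tab:small}, and $G_1=\Sl(W)$. The stabilizer of the two factors in $G$ now lies between $\Sl(W)\otimes\Sl(W)$ and $\Gl(W)\otimes\Gl(W)$, which gives (b). \qed

\section{Proof of theorem~\ref{thm:Lie}} \label{sec:proof}

By Schur's lemma (1) implies (2). Everything else rests on the next computation. Let $v$ be a highest weight vector of an irreducible representation $V$, and assume that $v$ is even.

\begin{lem} \label{lem:entry}
Let $\gamma\neq 0$ be such that $\lambda-\gamma$ is a weight of $V$. Put $w=Y_\gamma v$ if $\gamma$ is a root, and let $w$ be any nonzero vector of weight $\lambda-\gamma$ otherwise. Then $(\lambda,\gamma)>0$ and $w\neq 0$. For $t_\gamma=v\otimes w+\epsilon\,w\otimes v$, the component of $\Omega\,t_\gamma$ whose first factor has weight $\lambda$ is $c(\gamma)\,v\otimes w$, where
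\[
 c(\gamma)\;=\;
 \begin{cases}
 |\lambda|^2-(1-\epsilon)(\lambda,\gamma) & \textnormal{if $\gamma$ is a root},\\
 |\lambda|^2-(\lambda,\gamma) & \textnormal{otherwise}.
 \end{cases}
\]
\end{lem}

{\em Proof.} No weight is longer than $\lambda$, so $2(\lambda,\gamma)\geq|\gamma|^2>0$. If $\gamma$ is a root, then $X_\gamma w=(\lambda,\gamma)\,v\neq0$. Since $v$ is even and killed by all $X_\delta$, we have
\[
 \Omega(v\otimes w)\;=\;(\lambda,\lambda-\gamma)\,v\otimes w+\sum_{\delta>0}Y_\delta v\otimes X_\delta w,
\]
and $\Omega(w\otimes v)$ is the flip of this. In the displayed expression the first factor has weight $\lambda$ only in the first term. The second factor has weight $\lambda$ only in the term $\delta=\gamma$, which is present when $\gamma$ is a root and equals $(\lambda,\gamma)\,w\otimes v$. \qed

\medskip

The vector $t_\gamma$ has weight $2\lambda-\gamma$. So under condition (2) {\em all $c(\gamma)$ with $\gamma\neq2\lambda$ are equal}. For $\epsilon=+1$ their common value is the eigenvalue $|\lambda|^2$ of $\Omega$ on $v\otimes v$, which means that {\em all such $\gamma$ are roots}.

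\medskip

{\em Proof of theorem~\ref{thm:Lie} for $\frakg=\osp_{1|2m}(k)$.} We first show that (2) forces $\lambda=e_1$, whatever the sign of the super dimension. Shifting the parity and replacing $\epsilon$ by $-\epsilon$ if necessary, we may take $v$ even. The roots $e_1$ and $2e_1$ pair positively with $\lambda$, so $\lambda-e_1$ and $\lambda-2e_1$ are weights. So is $e_1-\lambda$, as the Weyl group of $\fraksp_{2m}(k)$ contains~$-1$. For $\epsilon=-1$ we have $c(e_1)\neq c(2e_1)$, so $2\lambda\in\{e_1,2e_1\}$ and hence $\lambda=e_1$. For $\epsilon=+1$ the vector $2\lambda-e_1$ must be a root. Its first coordinate is odd and positive and the others are even, so it is $e_1$, and again $\lambda=e_1$.

\medskip

Conversely let $V=k^{2m|1}$. The odd part of $T_\epsilon(V)$ is $k^{2m}$, which is irreducible for $\fraksp_{2m}(k)$. A purely even representation is trivial because $\frakg$ is generated by its odd part. Hence $T_\epsilon(V)$ has exactly one nontrivial irreducible summand. The invariants of $V\otimes V$ form a line in $\Lambda^2(V)$, so (1) holds with the stated labels. \qed

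\medskip

From now on $\frakg$ is ordinary, and we leave aside the obvious case $(A_1;\beta_1)$. Choose a simple root $\alpha$ for which $r=(\lambda,\alpha^\vee)$ is positive and as small as possible. Then $\lambda-\alpha$ is a weight and $\alpha\neq2\lambda$. Let $\lambda^*$ be the highest weight of $V^\vee$ and put
\[
 \gamma_0\;=\;
 \begin{cases}
 \lambda+\lambda^* & \textnormal{if $\lambda^*\neq\lambda$},\\
 2\lambda-\alpha & \textnormal{if $\lambda^*=\lambda$},
 \end{cases}
 \qquad\qquad
 \ell\;=\;\frac{(\lambda,\gamma_0)}{(\lambda,\alpha)} .
\]
Then $\lambda-\gamma_0$ is a weight and $\gamma_0\neq0,2\lambda$. Put $c_0=|\lambda|^2$ for $\epsilon=+1$ and $c_0=c(\alpha)=|\lambda|^2-2(\lambda,\alpha)$ for $\epsilon=-1$. Condition (2) implies $c(\gamma_0)=c_0$, and by lemma~\ref{lem:entry} this equation says:
\begin{equation} \label{eq:test} \tag{$\dagger$}
\begin{array}{ll}
\textnormal{for $\epsilon=+1$:} & \textnormal{$\gamma_0$ is a root;}\\[0.2em]
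\textnormal{for $\epsilon=-1$:} & \textnormal{$\gamma_0$ is a root and $\ell=1$, or $\gamma_0$ is not a root and $\ell=2$.}
\end{array}
\end{equation}

\begin{lem} \label{lem:bound}
If \eqref{eq:test} holds, then $\lambda$ is orthogonal to all simple roots other than $\alpha$, and $|\lambda|^2<2(\lambda,\alpha)$ except in the case $(G_2;\beta_1)$.
\end{lem}

{\em Proof.} If $\epsilon=+1$ and $\frakg$ has type $G_2$, then $2\lambda=\gamma_0+\alpha$ is a sum of two roots, which are distinct because $\alpha$ is not dominant. So $\lambda$ is shorter than a long root, whence $\lambda=\beta_1$. In all other cases we claim that $\ell\leq2$. For $\epsilon=-1$ this is part of~\eqref{eq:test}. For $\epsilon=+1$ the root $\gamma_0$ satisfies $|\gamma_0|^2\leq2|\alpha|^2$, and $|\alpha|^2\leq2(\lambda,\alpha)$. The claim then follows from
\[
 (\lambda,\gamma_0)\;=\;
 \begin{cases}
 \frac12|\gamma_0|^2 & \textnormal{if $\lambda^*\neq\lambda$},\\
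 (\lambda,\alpha)+\frac12\bigl(|\gamma_0|^2-|\alpha|^2\bigr) & \textnormal{if $\lambda^*=\lambda$}.
 \end{cases}
\]
Now $\ell\leq2$ reads $|\lambda|^2+(\lambda,\lambda^*)\leq2(\lambda,\alpha)$ if $\lambda^*\neq\lambda$, and $2|\lambda|^2\leq3(\lambda,\alpha)$ if $\lambda^*=\lambda$. Nonzero dominant weights of a simple Lie algebra have positive scalar product, so $|\lambda|^2<2(\lambda,\alpha)$ in both cases.

\medskip

The coroot of the highest root $\theta$ involves every simple coroot. If $\lambda$ paired positively with a second simple root, we would get $(\lambda,\theta^\vee)\geq2r$ and so $|\lambda|\geq r|\theta|\geq r|\alpha|$. This contradicts $|\lambda|^2<2(\lambda,\alpha)=r|\alpha|^2$. \qed

\begin{lem} \label{lem:converse}
If \eqref{eq:test} holds, then $V$ is $\epsilon$-small.
\end{lem}

{\em Proof.} This is a statement about characters, so we may take $k=\bbC$. Put $\mu=2\lambda$ for $\epsilon=+1$ and $\mu=2\lambda-\alpha$ for $\epsilon=-1$. By lemma~\ref{lem:bound} every weight of $V$ other than $\lambda$ is $\leq\lambda-\alpha$. So every weight of $T_\epsilon(V)$ is $\leq\mu$, and the weight space for $\mu$ is spanned by $v\otimes v$ or by $t_\alpha$. Thus $V_\mu$ occurs once in $T_\epsilon(V)$, and $\Omega$ acts on it by~$c_0$. On any other summand $V_\nu$ the eigenvalue is strictly smaller, since
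\[
 (\mu,\mu+2\rho)-(\nu,\nu+2\rho)\;=\;(\mu-\nu,\mu+\nu+2\rho)\;>\;0 .
\]
Give $V$ a Hermitian product invariant under the compact real form. Weight spaces of $V$ are then orthogonal, and so are isotypic components of $T_\epsilon(V)$. For $t=t_{\gamma_0}$, lemma~\ref{lem:entry} and \eqref{eq:test} give
\[
 \langle\Omega t,t\rangle\;=\;2\,\langle\Omega t,v\otimes w\rangle\;=\;c_0\,\langle t,t\rangle .
\]
As $c_0$ is the largest eigenvalue, it follows that $t\in V_\mu$.

\medskip

Let $u\in V$ be a lowest weight vector. Then $v\otimes u$ generates $V\otimes V$: the raising operators produce $v\otimes V$, and the lowering operators then produce everything. Hence $Q=T_\epsilon(V)/V_\mu$ is generated by the class $x$ of $v\otimes u+\epsilon\,u\otimes v$. If $\lambda^*\neq\lambda$, this vector is a multiple of $t$, so $Q=0$. If $\lambda^*=\lambda$, then $X_\alpha$ maps it to a multiple of $t$, because the weight $\alpha-\lambda$ has multiplicity one, and the other simple root vectors kill it. So $x$ has weight zero and is killed by all raising operators, and $Q$ is $0$ or $\one$. \qed

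\medskip

{\em Proof of theorem~\ref{thm:Lie} for ordinary $\frakg$.} We have shown that (1), (2) and \eqref{eq:test} are equivalent, so it remains to solve \eqref{eq:test}. Apart from $(G_2;\beta_1)$, lemma~\ref{lem:bound} allows us to adjoin to the real span of the roots an orthogonal vector $z\neq 0$ with $|z|^2=2(\lambda,\alpha)-|\lambda|^2$. The vector $\alpha_0=z-\lambda$ is orthogonal to the simple roots other than $\alpha$, and
\[
 |\alpha_0|^2=r|\alpha|^2,\qquad(\alpha,\alpha_0^\vee)=-1,\qquad(\alpha_0,\alpha^\vee)=-r .
\]
So $\alpha_0$ and the simple roots of $\frakg$ are linearly independent vectors in a Euclidean space whose mutual Cartan numbers are nonpositive integers. They therefore form a connected Dynkin diagram, in which $\alpha_0$ is an end node that is not shorter than its neighbour $\alpha$. This marked diagram determines $\frakg$, $\alpha$ and $r$, hence also $\lambda$.

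\medskip

Deleting such end nodes from the connected Dynkin diagrams gives the candidates in table~\ref{tab:test}. For each of them $\gamma_0$ is written down from its definition, and $\ell$ is the coefficient of $\alpha$ in $\gamma_0$. Condition \eqref{eq:test} holds for $\epsilon=+1$ in the first two blocks of the table, and for $\epsilon=-1$ in the first and third. This is the list in table~\ref{tab:small}.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.15}
\[
\begin{array}{|l|l|c|l|c|c|} \hline
\textnormal{diagram} & \frakg & \lambda & \gamma_0 & \textnormal{root?} & \ell \\ \hline
A_{m+1} & A_m,\ m\geq2 & \beta_1 & e_1-e_{m+1} & \textnormal{yes} & 1 \\
B_2 & A_1 & 2\beta_1 & \alpha & \textnormal{yes} & 1 \\
B_{m+1},\,C_{m+1} & B_m,\,C_m,\ m\geq2 & \beta_1 & e_1+e_2 & \textnormal{yes} & 1 \\
D_{m+1} & D_m,\ m\geq3 & \beta_1 & e_1+e_2 & \textnormal{yes} & 1 \\ \hline
F_4 & B_3 & \beta_3 & e_1+e_2 & \textnormal{yes} & 2 \\
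\textnormal{none} & G_2 & \beta_1 & \beta_2 & \textnormal{yes} & 3 \\ \hline
C_{m+1} & A_m,\ m\geq2 & 2\beta_1 & 2e_1-2e_{m+1} & \textnormal{no} & 2 \\
D_{m+1} & A_m,\ m\geq4 & \beta_2 & e_1+e_2-e_m-e_{m+1} & \textnormal{no} & 2 \\
E_6 & A_5 & \beta_3 & e_1+e_2-e_5-e_6 & \textnormal{no} & 2 \\
E_{m+1} & D_m,\ m=5,6 & \beta_m & e_1+e_2+e_3+e_4 & \textnormal{no} & 2 \\
E_7 & E_6 & \beta_1 & \beta_1+\beta_6 & \textnormal{no} & 2 \\
E_8 & E_7 & \beta_7 & \beta_6 & \textnormal{no} & 2 \\
F_4 & C_3 & \beta_3 & 2e_1+2e_2 & \textnormal{no} & 2 \\
G_2 & A_1 & 3\beta_1 & 2\alpha & \textnormal{no} & 2 \\ \hline
E_{m+1} & A_m,\ m=6,7 & \beta_3 & \sum_{i=1}^3(e_i-e_{m+2-i}) & \textnormal{no} & 3 \\
E_8 & D_7 & \beta_7 & e_1+\cdots+e_6 & \textnormal{no} & 3 \\ \hline
\end{array}
\]
\caption{The candidates other than $(A_1;\beta_1)$, up to diagram automorphisms. Note that $(C_2;\beta_1)=(B_2;\beta_2)$ and $(D_3;\beta_1)=(A_3;\beta_2)$.}
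\label{tab:test}
\end{table}

\medskip

Finally we determine the labels of the small representations. If $V$ is not self-dual, $V\otimes V$ has no invariants and the label is $\star$. If $V$ is self-dual and $T_\epsilon(V)$ is irreducible, then the invariant form lies in the other square. So $T_\epsilon(V)$ is isomorphic to the Lie algebra of this form, which contains $\frakg$ and hence equals it. Thus in the self-dual case the label is $\star$ exactly for $\frakg=\frakso(V)$ with $\epsilon=-1$ and for $\frakg=\fraksp(V)$ with $\epsilon=+1$, and it is $\circ$ otherwise. \qed

\section{The corrections to the original statement} \label{sec:examples}

The following examples are not used in the proof. They show that theorem~\ref{thm:main} departs from~\cite[th.~1.1]{KW} only where that statement fails.

\medskip

{\em The additional cases.} Let $G=(\Sl_2(k)\otimes\Sl_2(k)\otimes\Sl_2(k))\rtimes\frakS_3$ act on $V=(k^2)^{\otimes3}$. In the notation of lemma~\ref{lem:tensor} we have $\Lambda^2(V)=T^{(1)}\oplus\one$. The three terms of $T^{(1)}$ are irreducible and pairwise non-isomorphic for $G^0$, and $\frakS_3$ permutes them transitively. So $V$ is small, but $G^0$ has three simple factors, which rules out (a)--(e). Case (g) occurs for $G=\Sl_2(k)$ and $V=k^2\oplus\one$, where $\Lambda^2(V)\cong k^2\oplus\one$.

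\medskip

{\em Scalars.} The standard representation of $\Gl_m(k)$ shows that $G^0$ need not be quasisimple in (a). The group $(\mu_{2m}\cdot(\Sl_m(k)\otimes\Sl_m(k)))\rtimes\bbZ/2\bbZ$ in (b) has four components, so it is not $G^0\rtimes\bbZ/2\bbZ$. For (e), take the four-dimensional standard representation of $\frakS_5$, whose alternating square is irreducible, and let $G$ be generated by $\frakA_5$ and $\sqrt{-1}\,\tau$ for a transposition $\tau$. Then necessarily $S=G$, and the kernel of $S\to\Out(\frakA_5)$ is $\mu_2\times\frakA_5$ rather than $\frakA_5$.

\medskip

For (e$_3$), let $G$ be the normalizer of $H=\mu_4\cdot E$ in $\Gl_{2^n}(k)$ with $n\geq2$; compare~\cite[th.~3(ii)]{BNRT}. It acts on $H/\mu_4$, the unique minimal normal subgroup of $G/Z(G)$, through the full group $\Sp_{2n}(\bbF_2)$. Every character of $H/\mu_4$ occurs once in $\End(V)$, and the nontrivial ones are permuted transitively. So $V\otimes V^\vee$ has just two irreducible summands, and $V$ is very small. A normal extraspecial subgroup of order $2^{2n+1}$ would give, by squaring, an invariant quadratic form refining the symplectic form. No such form exists for $n\geq2$.

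\medskip

{\em The normalizer in (e$_2$).} The extension $\Gamma=\Sz(8).3$ of the Suzuki group has a very small representation $W$ of dimension $14$, see~\cite[th.~3 and table~I]{BNRT}. The restriction of $\Lambda^2(W)$ to $\Sz(8)$ is irreducible since $3\nmid91$. That of $S^2(W)$ is reducible, since $3$ divides $105$ but not $|\Sz(8)|$. Let $D\subset\Gamma\times\Gamma$ consist of the pairs that agree modulo $\Sz(8)$, and let $G=D\rtimes\bbZ/2\bbZ$ act on $V=W\boxtimes W$. The representations $S^2(W)\boxtimes\Lambda^2(W)$ and $\Lambda^2(W)\boxtimes S^2(W)$ of $D$ are irreducible, and they are not isomorphic since $91\nmid105$. So $\Lambda^2(V)$ is irreducible. The only nontrivial normal subgroup of $G$ of the form $G_1\otimes G_1$ has $G_1=\Sz(8)$, for which $W$ is not very small.

\end{document}
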